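\documentclass[a4paper,11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,tikz}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\std}{\mathrm{st}}
\newcommand{\Mat}{\mathcal{M}}
\newcommand{\Net}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{The Stanley--Wilf property of boxed mesh patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the classification of the boxed mesh patterns with the
Stanley--Wilf property, begun by Avgustinovich, Kitaev and Valyuzhenich.
The only undecided patterns were $2143$ and its complement. We prove that,
for large~$n$, at least $n^{n/5}$ permutations of length~$n$ avoid
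boxed~$2143$, confirming the conjecture of Kitaev, Qiu and Xu that their
growth is factorial. Our permutations are standardizations of words into
which flat steps are inserted at logarithmically many scales. We also show
that the growth exponent of a boxed pattern is always less than one, and
that it tends to one with the length of the pattern.
\end{abstract}

\section{Introduction}

By the theorem of Marcus and Tardos~\cite{MT}, the number of permutations
avoiding a classical pattern grows at most exponentially. This bound, known
as the Stanley--Wilf property, may fail for the mesh patterns of Br\"and\'en
and Claesson~\cite{BC}. In 2013, Avgustinovich, Kitaev and
Valyuzhenich~\cite{AKV} examined it for boxed patterns, whose occurrences
must have no other point in their bounding rectangle. They decided every
case except $2143$, $3412$, $2413$ and $3142$, and left these four as an open
problem. Recently, Kitaev, Qiu and Xu~\cite{KQX} showed that the last two are
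counted by the semi-Baxter numbers, and so have the property. They
conjectured~\cite[Section~7]{KQX} that the first two have factorial growth,
meaning $n^{\Theta(n)}$ avoiders of length~$n$. No superexponential lower
bound was known for them.

We prove this conjecture in Theorem~\ref{thm_main}, and thereby finish the
classification. Table~\ref{table_results} lists what is now known for each
boxed pattern.

The lower bounds of~\cite{AKV} come from doubling the entries of an arbitrary
permutation, so that an entry in the interior of a rectangle brings its twin
along. This is of no use for~$2143$, whose four entries all lie on the
boundary. Our construction instead shares two ingredients with the approach taken by Cerbai~\cite{Ce} to
modified ascent sequences. There, standardization turns the copies of each
letter of a word into an increasing chain and transports patterns between
words and permutations, while arbitrary words are recovered from primitive
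ones by inserting flat steps. One round of insertions multiplies a count by
at most~$2^n$, which is not enough here. Our idea is to build a word digit by
digit, to insert flat steps afresh for each of about $\log n$ digits, and to
standardize at the end. The resulting permutation consists of increasing
chains at every scale, and these leave no room for a boxed~$2143$.

\begin{table}
\centering
\begin{tabular}{lll}
\toprule
$\tau$ & Avoiders of $\Bx(\tau)$ & Reference\\
\midrule
$1,12,21$ & at most one & \cite{AKV}\\
$132,213,231,312$ & Catalan & \cite{AKV}\\
$2413,3142$ & semi-Baxter & \cite{KQX}\\
\midrule
$123,321$ & exponent in $[1/2,\,0.85]$ & \cite{AKV,KQX}\\
$2143,3412$ & exponent in $(1/5,\,1)$ &
Sections~\ref{sec_2143},\;\ref{sec_upper}\\
any other pattern & exponent in $[1/2,\,1)$ &
\cite{AKV}, Section~\ref{sec_upper}\\
length $k\ge144$ & exponent at least $1-18(\log_2k)/k$ &
Section~\ref{sec_long}\\
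\bottomrule
\end{tabular}
\caption{Growth of boxed patterns. Exponent $e$ stands for $n^{en+o(n)}$
avoiders. The bounds hold for both the lower and the upper exponent of
Section~\ref{sec_boxed}.}\label{table_results}
\end{table}

The paper is arranged as follows.

In Section~\ref{sec_prel}, we define boxed patterns and their growth
exponents, and state the earlier results that we need.

In Section~\ref{sec_std}, we introduce towers of words.
Theorem~\ref{thm_transport} translates the local data of a tower into
geometric properties of its standardization.

In Section~\ref{sec_2143}, we prove the conjecture. We also show that
avoiding both boxed~$2143$ and boxed~$3412$ leaves only exponentially many
permutations.

In Section~\ref{sec_other}, we turn to arbitrary boxed patterns. We prove
that their exponents are less than one, as was shown for $123$
in~\cite{KQX}. A second family of towers then raises the lower bound~$1/2$
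of~\cite{AKV} to $1-O((\log k)/k)$ for patterns of length~$k$.

In Section~\ref{sec_final}, we collect some open questions.

\section{Preliminaries}\label{sec_prel}

Let $[n]=\{1,\dots,n\}$ and let $\Sym_n$ be the set of permutations of~$[n]$.
We regard $p\in\Sym_n$ both as the word $p_1\cdots p_n$ and as the set of
\emph{points} $(i,p_i)$, with \emph{position}~$i$ and \emph{value}~$p_i$. A
\emph{factor} of a word is a subsequence in consecutive positions. A
\emph{rectangle} is the product of an interval of positions and an interval
of values. Its \emph{interior} is obtained by removing both endpoints from
both intervals.

\subsection{Boxed patterns}\label{sec_boxed}

Let $\tau\in\Sym_k$. An \emph{occurrence} of $\tau$ in $p$ is a set of $k$
points that is order isomorphic to~$\tau$. Its \emph{box} is the smallest
rectangle containing it, and the occurrence is \emph{boxed} if the box
contains no other point of~$p$. We say that $p$ \emph{avoids} $\Bx(\tau)$ if
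it has no boxed occurrence of~$\tau$, and we write $\alpha_n(\tau)$ for the
number of such $p\in\Sym_n$. Taking complements shows that
$\alpha_n(2143)=\alpha_n(3412)$.

The pattern $\Bx(\tau)$ has the \emph{Stanley--Wilf property} if
$\alpha_n(\tau)\le C^n$ for some constant~$C$. For $k\ge2$, its \emph{lower}
and \emph{upper growth exponents} are
$$
e_-(\tau)=\liminf_{n\to\infty}\frac{\log\alpha_n(\tau)}{n\log n}
\quad\text{and}\quad
e_+(\tau)=\limsup_{n\to\infty}\frac{\log\alpha_n(\tau)}{n\log n}.
$$
The following summary of earlier work is needed only in
Corollary~\ref{cor_class} and in the last statement of
Proposition~\ref{prop_pair}.

\begin{theorem}\label{thm_known}
Let $\tau$ be a nonempty permutation.
\begin{enumerate}
\item[(i)] \textup{\cite{AKV}} If $\tau\in\{1,12,21,132,213,231,312\}$, then
avoiding $\Bx(\tau)$ is the same as avoiding~$\tau$. In particular,
$\alpha_n(\tau)\le4^n$.
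\item[(ii)] \textup{\cite{KQX}} If $\tau\in\{2413,3142\}$, then
$\alpha_n(\tau)$ is the $n$th semi-Baxter number. These numbers grow
exponentially~\textup{\cite{BGRR}}.
\item[(iii)] \textup{\cite{AKV}} If $\tau$ is none of the above and
$\tau\notin\{2143,3412\}$, then $\alpha_n(\tau)\ge\lfloor n/2\rfloor!$.
\end{enumerate}
\end{theorem}

Our constructions work for a geometric sequence of lengths. The next lemma
fills in the other lengths.

\begin{lemma}\label{lemma_lengths}
Let $\tau$ have length at least two, and let $L\ge1$, $B\ge2$ and $M\ge1$ be
integers. If $\alpha_{LB^m}(\tau)\ge M^{mB^{m-1}}$ for every $m\ge1$, then
$$
e_-(\tau)\ge\frac{\log M}{LB\log B}.
$$
\end{lemma}
\begin{proof}
No permutation is both a direct sum and a skew sum of two nonempty
permutations. Use the operation under which $\tau$ is indecomposable to join
two avoiders of $\Bx(\tau)$. Any occurrence of $\tau$ in the result lies in
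one summand, so the result avoids $\Bx(\tau)$ too. Hence
$\alpha_{n+n'}(\tau)\ge\alpha_n(\tau)\alpha_{n'}(\tau)$. Also
$\alpha_n(\tau)\ge1$, since one of the two monotone permutations
avoids~$\tau$.

Given a large~$n$, let $m$ be maximal with $LB^m\le n/\log n$, and let
$q=\lfloor n/(LB^m)\rfloor$. Then $qLB^m\sim n$ and $m\sim\log n/\log B$. The
claim follows from $\log\alpha_n(\tau)\ge qmB^{m-1}\log M$.
\end{proof}

\subsection{Standardization and flat steps}

Let $w=w_1\cdots w_n$ be a word over the nonnegative integers. Its
\emph{standardization}~\cite{Sc} is the permutation $p=\std(w)\in\Sym_n$
determined by
\begin{equation}\label{eq_std}
p_i<p_j\iff w_i\le w_j\qquad(i<j).
\end{equation}
Thus the copies of each letter become an increasing sequence of consecutive
values.

As in~\cite{Ce}, a \emph{flat step} is a pair of equal adjacent letters, and a
word without flat steps is \emph{primitive}. Inserting flat steps into the
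primitive word $01\cdots(B-1)$ until its length is~$T$ gives the
$\binom{T-1}{B-1}$ words
\begin{equation}\label{eq_flat}
0^{x_0}\,1^{x_1}\cdots(B-1)^{x_{B-1}},
\qquad x_j\ge1,\quad x_0+\cdots+x_{B-1}=T.
\end{equation}
They will be the building pieces of Section~\ref{sec_2143}.

\section{Standardization of towers}\label{sec_std}

Fix integers $B\ge2$, $T\ge1$ and $m\ge1$, and let $n=TB^m$. For each
\emph{scale} $s\in\{0,\dots,m\}$, divide
\begin{itemize}
\item the positions into $B^{m-s}$ intervals of length $TB^s$, the
\emph{$s$-columns};
\item the values into $B^s$ intervals of length $TB^{m-s}$, the
\emph{$s$-rows}, numbered $0,\dots,B^s-1$ from the bottom.
\end{itemize}
When $s$ increases by one, the columns merge in groups of~$B$ and each row
splits into~$B$. There is a single $0$-row and a single $m$-column.

An \emph{$s$-block} is the product of an $s$-column and an $s$-row. For
$s<m$, an \emph{$s$-cell} is the product of an $s$-column and an $(s+1)$-row.
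We speak of \emph{blocks} and \emph{cells} when the scale is arbitrary. If
$0<s<m$, then an $s$-block is tiled by cells in two ways: by $B$ cells of
scale $s-1$ placed side by side, and by $B$ cells of scale~$s$ placed one
above the other.

A \emph{tower} is a sequence $w^0,\dots,w^m$ of words of length~$n$ such that:
\begin{enumerate}
\item[(T1)] the word $w^s$ has letters in $\{0,\dots,B^s-1\}$, and each of
these letters occurs exactly $T$ times in each $s$-column;
\item[(T2)] $\lfloor w^{s+1}_i/B\rfloor=w^s_i$ for all $i$ and all $s<m$.
\end{enumerate}
So $w^0$ consists of zeros, and $w^{s+1}$ arises by appending one base-$B$
digit to each letter of~$w^s$. Let $s<m$, let $C$ be an $s$-column and let $r$
be a letter of~$w^s$. The digits appended to the $T$ copies of $r$ in~$C$,
read from left to right, form the \emph{digit word} of $(s,C,r)$.

A \emph{site} is a triple $(s,D,r)$, where $0\le s<m$, $D$ is an
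$(s+1)$-column and $0\le r<B^s$. Its digit words are those of $(s,C,r)$, for
the $B$ columns $C$ of scale~$s$ contained in~$D$. There are $B^{m-1}$ sites
at each scale, and $mB^{m-1}$ in all.

\begin{lemma}\label{lemma_sites}
Choose for each site an ordered list of $B$ words of length~$T$ over
$\{0,\dots,B-1\}$ in which every digit occurs $T$ times in total. Then there
is a unique tower with these digit words.
\end{lemma}
\begin{proof}
Suppose that $w^s$ has been constructed and satisfies (T1). The digit words
of scale~$s$ assign one digit to each position, and so determine~$w^{s+1}$.
The copies of $Br+j$ in an $(s+1)$-column~$D$ correspond to the copies of~$j$
in the digit words of $(s,D,r)$. There are $T$ of them, so $w^{s+1}$
satisfies (T1).
\end{proof}

\begin{theorem}\label{thm_transport}
Let $w^0,\dots,w^m$ be a tower and let $p=\std(w^m)$.
\begin{enumerate}
\item[(i)] The value $p_i$ lies in the $s$-row numbered~$w^s_i$. Hence $p$
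determines the tower, and every block contains exactly $T$ points of~$p$.
\item[(ii)] The product of an $s$-column~$C$ and the $(s+1)$-row numbered
$Br+j$, where $0\le j<B$, contains as many points as there are copies of~$j$
in the digit word of $(s,C,r)$.
\item[(iii)] If all digit words are weakly increasing, then the points of
every block form an increasing sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
Every letter of $w^m$ occurs $T$ times, so standardization sends the copies
of~$r$ to the values $Tr+1,\dots,Tr+T$. This is (i) for $s=m$, and the other
scales follow from (T2). Item (ii) is immediate from (i).

We prove (iii) by downward induction on the scale. For $m$-blocks it is a
consequence of~\eqref{eq_std}. Let $s<m$ and let $(i,p_i)$ and $(j,p_j)$,
with $i<j$, lie in the same $s$-block. Then $w^s_i=w^s_j$, and the digit word
of the block gives $w^{s+1}_i\le w^{s+1}_j$. If this inequality is strict,
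then $p_i<p_j$ by (i). Otherwise the two points lie in the same
$(s+1)$-block, and $p_i<p_j$ by induction.
\end{proof}

\begin{remark*}
Point sets with equally many points in all $B$-adic rectangles of a given
area are the \emph{nets} of discrepancy theory~\cite{Ni}, the basic example
being the digit-reversal set of van der Corput and Hammersley. Constructing
plane nets through independent choices at each scale is a known idea; see for
instance~\cite{LPS}. What we add is the requirement that blocks be
increasing. The freedom then comes entirely from the flat steps.
\end{remark*}

\section{Patterns $2143$ and $3412$}\label{sec_2143}

With the notation of Section~\ref{sec_std}, let $\Net_m(B,T)$ be the set of
permutations of length $TB^m$ such that:
\begin{enumerate}
\item[(N1)] every block contains exactly $T$ points, and they form an
increasing sequence;
\item[(N2)] every cell contains at least one point and fewer than $T/2$
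points.
\end{enumerate}
We first show that this set is large, and then that its members avoid
$\Bx(2143)$.

\subsection{Counting}

Let $\Mat(B,T)$ be the set of $B\times B$ integer matrices whose row and
column sums all equal~$T$, and whose entries~$x$ all satisfy $1\le x<T/2$.

\begin{proposition}\label{prop_count}
We have $|\Net_m(B,T)|\ge|\Mat(B,T)|^{mB^{m-1}}$.
\end{proposition}
\begin{proof}
Assign a matrix of $\Mat(B,T)$ to each site. Turn each row
$(x_0,\dots,x_{B-1})$ of the matrix into the word~\eqref{eq_flat}. The row
sums say that these $B$ words have length~$T$, and the column sums say that
every digit occurs $T$ times among them. Lemma~\ref{lemma_sites} thus gives a
tower with weakly increasing digit words. By Theorem~\ref{thm_transport}, the
permutation $\std(w^m)$ satisfies (N1) and (N2), and it determines all the
matrices.
\end{proof}

For example, let $B=3$, $T=5$ and $m=1$, so that there is one site. The
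matrix with rows $(2,2,1)$, $(2,1,2)$ and $(1,2,2)$ gives
$$
w^1=00112\;\;00122\;\;01122,
\qquad
\std(w^1)=1,2,6,7,11,\;3,4,8,12,13,\;5,9,10,14,15.
$$

\subsection{Avoidance}

\begin{proposition}\label{prop_avoid}
Every permutation in $\Net_m(B,T)$ avoids $\Bx(2143)$.
\end{proposition}
\begin{proof}
Suppose that $p\in\Net_m(B,T)$ has a boxed occurrence of~$2143$, with
box~$R$. Call its points $a,b,c,d$ from left to right, so that they read
$b,a,d,c$ from bottom to top. All four lie on the boundary of~$R$, and hence
the interior of $R$ contains no point of~$p$.

\smallskip
\emph{Choosing the scale.} Let $s$ be the smallest scale such that $R$ meets
at most two $s$-columns. It exists because there is only one $m$-column. We
claim that $R$ meets at most two $s$-rows. This is clear if $s=0$. If $s>0$,
then $R$ meets at least three $(s-1)$-columns. If it also met three $s$-rows,
its interior would contain a whole $(s-1)$-cell, which is nonempty by (N2).

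\smallskip
\emph{Locating the four points.} We now know that $R$ is crossed by at most
one vertical and at most one horizontal boundary between $s$-blocks. The
pairs $a,b$ and $c,d$ are decreasing, so by (N1) each of them is separated by
one of these lines. No line separates both pairs, since $a$ and $b$ lie below
and to the left of $c$ and~$d$. Therefore both lines are present, and each
separates one pair. In particular, $0<s<m$.

Rotation by $180$ degrees preserves $\Net_m(B,T)$ and the pattern~$2143$, and
it exchanges the two pairs. We may thus assume that the vertical line
separates $a$ from~$b$, and that the horizontal line separates $d$ from~$c$.
Then $a$ lies in the lower left block~$X$, the points $b$ and $d$ lie in the
lower right block~$Y$, and $c$ lies in the upper right block~$Z$. See
Figure~\ref{figure_blocks}.

\smallskip
\emph{Finding a fifth point.} The $T$ points of $Y$ form an increasing
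sequence. Let $z$ be its $\lceil T/2\rceil$th term. The leftmost $(s-1)$-cell
of~$Y$ contains an initial segment of the sequence, and the top $s$-cell
of~$Y$ contains a final segment. Both segments have fewer than $T/2$ points,
so $z$ belongs to neither cell. There are three cases, according to the place
of $z$ in the sequence.
\begin{itemize}
\item \emph{$z$ comes strictly between $b$ and $d$.} Then $z$ is in the
interior of~$R$.
\item \emph{$z$ equals $b$ or comes before it.} Then $b$ lies to the right of
the first $(s-1)$-column of~$Y$, and so does~$c$. This is also the first
$(s-1)$-column of~$Z$. By (N2), the leftmost $(s-1)$-cell of $Z$ contains a
point~$u$. It is to the left of~$c$, hence also to the left of~$d$, and it is
below~$c$ by (N1). Being in~$Z$, it is to the right of $a$ and above~$b$. So
$u$ is in the interior of~$R$.
\item \emph{$z$ equals $d$ or comes after it.} Then $d$ lies below the top
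$(s+1)$-row of~$Y$, and so does~$a$. This is also the top $(s+1)$-row of~$X$.
By (N2), the top $s$-cell of $X$ contains a point~$u$. It is above~$a$, hence
also above~$b$, and it is to the right of~$a$ by (N1). Being in~$X$, it is to
the left of $d$ and below~$c$. So $u$ is in the interior of~$R$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!10] (-0.7,-1.5) rectangle (1.5,0.7);
\draw (-2.2,-2.2) rectangle (2.2,2.2);
\draw (0,-2.2)--(0,2.2);
\draw (-2.2,0)--(2.2,0);
\draw[dashed] (-0.7,-1.5) rectangle (1.5,0.7);
\filldraw (-0.7,-1.0) circle (2pt) node[left]{$a$};
\filldraw (0.4,-1.5) circle (2pt) node[below]{$b$};
\filldraw (0.9,0.7) circle (2pt) node[above]{$c$};
\filldraw (1.5,-0.5) circle (2pt) node[right]{$d$};
\node at (-1.9,-1.9){$X$};
\node at (1.9,-1.9){$Y$};
\node at (1.9,1.9){$Z$};
\node at (-0.35,0.35){$R$};
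\end{tikzpicture}
\caption{The $s$-blocks met by the box $R$ in the proof of
Proposition~\ref{prop_avoid}.}\label{figure_blocks}
\end{figure}

\begin{theorem}\label{thm_main}
We have $e_-(2143)>1/5$. In particular, for all sufficiently large~$n$,
$$
\alpha_n(2143)=\alpha_n(3412)\ge n^{n/5}.
$$
\end{theorem}
\begin{proof}
Propositions~\ref{prop_count} and~\ref{prop_avoid}, together with
Lemma~\ref{lemma_lengths}, give
\begin{equation}\label{eq_exponent}
e_-(2143)\ge\frac{\log|\Mat(B,T)|}{TB\log B}
\end{equation}
whenever $\Mat(B,T)$ is nonempty. The six $3\times3$ matrices with a single
$1$ in each row and column, and $2$ elsewhere, belong to $\Mat(3,5)$. Since
$6^{10}>3^{15}$, this already shows that $e_-(2143)>1/10$, which proves
factorial growth.

For the stated constant, take $B=5$ and $T=9$. Let $H_j(r)$ be the number of
$j\times j$ matrices of nonnegative integers with all row and column sums
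equal to~$r$. We use the known values $H_4(4)=10147$ and $H_5(4)=2224955$
(sequences A001496 and A003438 in~\cite{Sl}). Subtracting one from every
entry identifies $\Mat(5,9)$ with the matrices counted by $H_5(4)$ that have
no entry equal to~$4$. An entry $4$ in a given place forces the rest of its
row and column to vanish, which leaves $H_4(4)$ possibilities. Therefore
$$
|\Mat(5,9)|\ge H_5(4)-25H_4(4)=1971280>1953125=5^9,
$$
and \eqref{eq_exponent} gives $e_-(2143)>9/45=1/5$.
\end{proof}

Combining this with Theorem~\ref{thm_known}, we obtain the classification.

\begin{corollary}\label{cor_class}
The pattern $\Bx(\tau)$ has the Stanley--Wilf property if and only if
$$
\tau\in\{1,\;12,\;21,\;132,\;213,\;231,\;312,\;2413,\;3142\}.
$$
For every other $\tau$, we have $\alpha_n(\tau)\ge n^{n/5}$ for all
sufficiently large~$n$.
\end{corollary}

\subsection{Avoiding both patterns}

Although each of the two patterns has factorial growth, the pair does not.

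\begin{proposition}\label{prop_pair}
At most $8^n$ permutations of length $n$ avoid both $\Bx(2143)$ and
$\Bx(3412)$. Consequently, the permutations avoiding the boxed versions of
all patterns in a nonempty set $S\subseteq\{2143,3412,2413,3142\}$ grow at
most exponentially, unless $S=\{2143\}$ or $S=\{3412\}$.
\end{proposition}
\begin{proof}
Let $p\in\Sym_n$, with $n\ge1$, avoid both patterns. Call a pair $i<j$
\emph{exposed} if the entries $p_{i+1},\dots,p_{j-1}$ are all smaller than
both $p_i$ and~$p_j$, or all larger than both. A pair of the first kind is
determined by its smaller entry and the side on which the other entry lies,
so there are at most $2(n-1)$ of them. The same holds for the second kind.
The $n-1$ adjacent pairs are of both kinds, so at most $3(n-1)$ pairs are
exposed.

We reconstruct $p$ by comparing $p_i$ with $p_j$ for all $i<j$, in a fixed
order along which $j-i$ weakly increases. On reaching $(i,j)$, we know the
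relative order of $p_i,\dots,p_{j-1}$ and that of $p_{i+1},\dots,p_j$. In
particular, we know whether the pair is exposed. Suppose that it is not. If
some $p_h$, with $i<h<j$, is larger than one of $p_i,p_j$ and smaller than the
other, the comparison follows by transitivity. Otherwise, among
$p_{i+1},\dots,p_{j-1}$ there are a largest entry~$x$ below both and a
smallest entry~$y$ above both. The entries $p_i,x,y,p_j$ then form a boxed
occurrence of some pattern. If $x$ precedes~$y$, avoiding $\Bx(2143)$ forces
$p_i>p_j$. If $y$ precedes~$x$, avoiding $\Bx(3412)$ forces $p_i<p_j$.

Thus $p$ is determined by the successive outcomes at exposed pairs, which we
pad with zeros to a binary string of length~$3n$. The last statement follows
from this bound, Theorem~\ref{thm_known}(ii) and Theorem~\ref{thm_main}.
\end{proof}

\section{Arbitrary boxed patterns}\label{sec_other}

\subsection{An upper bound}\label{sec_upper}

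Kitaev, Qiu and Xu~\cite{KQX} proved that $e_+(123)<0.85$ by repeatedly
halving a permutation. Dividing into $k$ parts instead gives a weaker bound
that applies to every pattern.

\begin{proposition}\label{prop_upper}
For $\tau\in\Sym_k$, with $k\ge2$,
$$
e_+(\tau)\le\frac{\log(k^k-1)}{k\log k}<1.
$$
\end{proposition}
\begin{proof}
Let $\rho=(k^k-1)^{1/k}$, and suppose that $n\le k^h$ with $h\ge1$. Fix a
division of the positions into $k$ intervals, possibly empty, of lengths
$n_1,\dots,n_k\le k^{h-1}$. If $p\in\Sym_n$ avoids $\Bx(\tau)$, then so do
its $k$ corresponding factors. The permutation $p$ is determined by their
order types and by the word $u\in[k]^n$ in which $u_v$ is the index of the
factor containing the value~$v$.

The word $u$ has no factor equal to $\tau^{-1}(1)\cdots\tau^{-1}(k)$. Such a
factor would give an occurrence of $\tau$ on consecutive values, which is
necessarily boxed. Cutting $u$ into pieces of length~$k$ and a remainder, we
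see that there are at most $k^k\rho^n$ choices for~$u$. Hence
$$
\alpha_n(\tau)\le k^k\rho^n\,\alpha_{n_1}(\tau)\cdots\alpha_{n_k}(\tau).
$$
Since $\alpha_0(\tau)=\alpha_1(\tau)=1$, induction on $h$ yields
$\alpha_n(\tau)\le k^{k(k^h-1)/(k-1)}\rho^{nh}$. Taking
$h=\lceil\log_kn\rceil$ gives
$\log\alpha_n(\tau)\le n\log n\cdot\log\rho/\log k+O(n)$.
\end{proof}

\subsection{Long patterns}\label{sec_long}

The doubling construction of~\cite{AKV} inflates every point, and so cannot
give an exponent above~$1/2$. In a tower it is enough to inflate one point in
each block.

\begin{theorem}\label{thm_long}
For $\tau\in\Sym_k$, with $k\ge144$,
$$
e_-(\tau)\ge1-\frac{18\log_2k}{k}.
$$
\end{theorem}
\begin{proof}
Let $g$ be the least integer with $g!>k$. Since $2^{g-2}\le(g-1)!\le k$, we
have $g\le\log_2k+2$. As $\tau$ has at most $k$ factors of length~$g$, some
$\gamma\in\Sym_g$ is order isomorphic to none of them. Let $t$ be the largest
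integer with $8(2t+g)<k$. The assumption on $k$ gives $t\ge1$ and
$2t+g\ge k/8-2\ge k/9$.

We build towers with $B=2$ and $T=2t+1$. Mark the first position of each
$0$-column. Inductively, suppose that for each letter $r$ of~$w^s$ and each
$s$-column, exactly one copy of $r$ in that column is marked. At a site of
scale~$s$, give the marked copy the digit $0$ in the left column and the
digit $1$ in the right column. In each of the two columns, give the digit $1$
to any $t$ of the $2t$ unmarked copies, and the digit $0$ to the others. Each
digit is then used $T$ times at the site, once at a marked position. So (T1)
and the inductive assumption hold at scale $s+1$.

There are $\binom{2t}{t}^2$ choices at each of the $m2^{m-1}$ sites. By
Theorem~\ref{thm_transport}(i), they give distinct permutations
$p=\std(w^m)$, and every block of $p$ contains one marked point and $2t$
unmarked ones. Let $p'$ be obtained from $p$ by replacing each marked point
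with a copy of~$\gamma$ on consecutive positions and values. It has length
$(2t+g)2^m$, and it determines $p$ because the marked positions are fixed.

Suppose that $p'$ has a boxed occurrence of~$\tau$. Let $R$ be the smallest
rectangle containing the points of $p$ from which its entries come. If a
marked point were in the interior of~$R$, its whole copy of $\gamma$ would
lie in the box of the occurrence. Then $\gamma$ would be order isomorphic to
a factor of~$\tau$, which is not the case. Hence the interior of $R$ contains
no block.

Let $s$ be the smallest scale such that $R$ meets at most two $s$-columns. If
$s=0$, then $R$ meets one $s$-row. If $s>0$, then $R$ meets at least three
$(s-1)$-columns, hence at most two $(s-1)$-rows, and hence at most four
$s$-rows. In both cases $R$ is covered by at most eight blocks. It follows
that $k\le8(2t+g)$, a contradiction.

We can now apply Lemma~\ref{lemma_lengths} with $L=2t+g$, $B=2$ and
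$M=\binom{2t}{t}^2$. Using $\binom{2t}{t}\ge4^t/(2t+1)$ and $2t+1<k/8$, we get
$$
e_-(\tau)\ge\frac{\log_2\binom{2t}{t}}{2t+g}
\ge1-\frac{g+\log_2(2t+1)}{2t+g}
\ge1-\frac{2\log_2k}{k/9}.\qedhere
$$
\end{proof}

The bound exceeds $1/2$ for all $k\ge300$. With
Proposition~\ref{prop_upper}, it shows that the growth exponents tend to one,
uniformly in $\tau\in\Sym_k$, without ever reaching it.

\section{Final remarks and future directions}\label{sec_final}

The Stanley--Wilf property is now decided for every single boxed pattern.
For the patterns without it, the exact growth exponent is still unknown. We
close with three questions.

\begin{itemize}
\item Is $e_-(\tau)=e_+(\tau)$ for every~$\tau$, and what is the value
for~$2143$? Our results place both exponents of $2143$ between $1/5$ and
$0.9993$, and we have no reason to think that either bound is sharp.
\item How fast do the exponents approach one? For $\tau\in\Sym_k$,
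Section~\ref{sec_other} bounds their distance from one below by a quantity of
order $k^{-k-1}/\log k$, and above by one of order $(\log k)/k$.
\item Which finite sets of boxed patterns have the Stanley--Wilf property?
Proposition~\ref{prop_pair} shows that a set can have it even when none of
its members does.
\end{itemize}

\end{document}
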